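\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\LCM}{LCM}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\step}[1]{\medskip\noindent{\sc Step #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strong approximation for the LCM of a random set]{Strong approximation for the least common multiple of a random set of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keep each positive integer independently with probability $\theta$, and let $L_n$ be the least common multiple of the kept integers up to $n$. Alsmeyer, Kabluchko and Marynych proved a functional central limit theorem for $\log L_n$ on the scale $\sqrt{n\log n}$. We couple $\log L_n-\E\log L_n$ with an explicit Gaussian process so that the error is almost surely $O(\log^{5/2}n)$, with exponential tails, and we show that no centered Gaussian process achieves $o(\log^2n)$. We deduce the exact rate $1/\log n$ and a full asymptotic expansion in the functional limit theorem, an integral test and a Darling--Erd\H{o}s theorem. We also find all sequences $\theta=\theta(n)$ for which $\log L_n$ is asymptotically normal, together with the functional limits.
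\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\xi_1,\xi_2,\ldots$ be independent Bernoulli variables with mean $\theta\in(0,1)$, and put $q:=1-\theta$. With $[n]:=\{1,\ldots,n\}$, consider the random set $A_n:=\{a\in[n]:\xi_a=1\}$ and its least common multiple $L_n:=\LCM(A_n)$, where $\LCM(\varnothing):=1$. Cilleruelo et al.\ \cite{CRSZ} showed that $n^{-1}\log L_n$ tends in probability to $\theta\log(1/\theta)/q$. The fluctuations
$$Z(x):=\log L_{\lfloor x\rfloor}-\E\log L_{\lfloor x\rfloor},\qquad x\ge0,$$
were described by Alsmeyer, Kabluchko and Marynych \cite[Thm.~1.1]{AKM}: in the Skorokhod space $D[0,1]$,
\begin{equation}\label{eq:AKM}
X_n:=\left(\frac{Z(nt)}{\sqrt{n\log n}}\right)_{t\in[0,1]}\ \Longrightarrow\ (G(t))_{t\in[0,1]},
\end{equation}
where $G$ is a Gaussian process recalled below. Wang, Yang and Zhou \cite{WYZ1} recently added functional large and moderate deviation principles and a Strassen-type law of the iterated logarithm. In \cite{WYZ2} they treated a selection rule with memory. Uniform random subsets of a prescribed size $o(n)$ were studied by Buraczewski, Iksanov and Marynych \cite{BIM}.

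As far as we know, neither a rate of convergence in \eqref{eq:AKM} nor a strong approximation has been available. The proofs in \cite{AKM,WYZ1} begin by discarding terms bounded by $O(\sqrt n)$, which is only a factor $\sqrt{\log n}$ below the size of $Z(n)$. Our main result replaces \eqref{eq:AKM} with a pathwise approximation whose error is a power of $\log n$. We state it first, then draw consequences, and finally remove the assumption that $\theta$ is fixed.

\subsection{A strong approximation theorem}
For $k\in\N$, put $p_k:=\theta q^{k-1}$ and $\sigma_k:=(\theta q^k)^{1/2}$. To a sequence $f=(f_k)_{k\ge1}$ of functions on $[0,\infty)$ we associate
$$\T f(t):=\sum_{k\ge1}\sigma_k\Bigg(f_k\Big(\frac tk\Big)-\sum_{l\ge1}p_l\,f_k\Big(\frac t{k+l}\Big)\Bigg).$$
By \cite[Prop.~1.2(b)]{AKM}, the limit in \eqref{eq:AKM} is $G=\T((B_k)_k)$ for independent standard Brownian motions $B_k$. We replace $B_k$ with the Gaussian random walk $M_k(y):=\sum_{m\le y}\Lambda(m)\zeta_{k,m}$, where $\Lambda$ is the von Mangoldt function and the $\zeta_{k,m}$ are independent standard normal variables. This gives the Gaussian process
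\begin{equation}\label{eq:Gamma}
\Gamma(x):=\T((M_k)_k)(x)=\sum_{km\le x}\sigma_k\,q^{\lfloor x/m\rfloor-k}\Lambda(m)\,\zeta_{k,m}.
\end{equation}
We write $|f|_x:=\sup_{0\le y\le x}|f(y)|$, and $\|\cdot\|_r$ for the norm of $L^r(\P)$.

\begin{theorem}\label{thm:main}
There are a constant $C=C(\theta)$ and a coupling of $(\xi_a)$ with $(\zeta_{k,m})$ such that, for all $n\ge3$ and $u\ge\log n$,
\begin{equation}\label{eq:main}
\P\left\{|Z-\Gamma|_n>Cu\log n\,\sqrt{\log\Big(e+\frac{n}{u\log n}\Big)}\right\}\le e^{-u}.
\end{equation}
In particular, $|Z-\Gamma|_n=O(\log^{5/2}n)$ almost surely and in $L^r$ for every $r<\infty$.
\end{theorem}

This rate is optimal up to a factor of at most $\sqrt{\log n}$, even if $\Gamma$ may be replaced with any other centered Gaussian process.

\begin{theorem}\label{thm:lower}
There is $c=c(\theta)>0$ with the following property. If, for each $n$, a random vector $(\Gamma_n(x))_{x\in[n]}$ with $\Gamma_n\overset{d}{=}-\Gamma_n$ is coupled with $(\xi_a)$ in any way, then
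$$\liminf_{n\to\infty}\P\Big\{\max_{x\in[n]}|Z(x)-\Gamma_n(x)|>c\log^2n\Big\}\ge\frac12.$$
\end{theorem}

We do not close the gap between the exponents $2$ and $5/2$.

\begin{remark}
Let $b_n\to\infty$ and $b_n=o(\sqrt{n/\log n})$, which is the full moderate deviation range of \cite{WYZ1}. For fixed $A$ and $u=\max(Ab_n^2,\log n)$, the threshold in \eqref{eq:main} is $o(b_n\sqrt{n\log n})$. Hence $Z$ and $\Gamma$ are exponentially equivalent throughout this range.
\end{remark}

\subsection{The rate in the functional central limit theorem}
Given the Brownian motions $B_k$, let $B_k^{(n)}(y):=n^{-1/2}B_k(ny)$ and
$$G_j^{(n)}:=\T\left(\Big(\int_0^{\,\cdot}\log^jy\ {\rm d}B_k^{(n)}(y)\Big)_k\right),\qquad j\ge0.$$
The joint law of $(G_j^{(n)})_{j\ge0}$ does not depend on $n$, and $G_0^{(n)}(t)=n^{-1/2}G(nt)$. The Wasserstein distance $\mathcal W_r(X_n,G)$ is the infimum of $\|\,|X_n-G|_1\|_r$ over all couplings.

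\begin{theorem}\label{thm:rate}
There is a coupling of $(\xi_a)$ with $(B_k)$ such that, for all $\ell\in\N$ and $r\in[1,\infty)$,
\begin{equation}\label{eq:expansion}
\Bigg\|\,\bigg|X_n-\sum_{j=0}^{\ell-1}\binom{1/2}{j}\frac{G_j^{(n)}}{\log^jn}\bigg|_1\Bigg\|_r=O\Big(\frac1{\log^\ell n}\Big).
\end{equation}
Moreover, $\mathcal W_r(X_n,G)\asymp1/\log n$ as $n\to\infty$ for every $r\in[1,\infty)$.
\end{theorem}

Since one coupling serves all $n$, fine path properties of $G$ carry over to $\log L_n$. Put
$$g:=\Var G(1)=\sum_{k\ge1}\frac{q^k(1-q^k)}{k(k+1)},\qquad \kappa:=\frac1{2g}\sum_{k\ge1}\frac{p_k(1-p_k)}k,$$
and $\widehat Z_n:=Z(n)/\sqrt{gn\log n}$.

\begin{corollary}\label{cor:test}
(a) If $0<z_n\uparrow\infty$, then $\P\{\widehat Z_n>z_n\text{ infinitely often}\}$ equals $0$ or $1$ according as $\sum_n n^{-1}z_ne^{-z_n^2/2}$ converges or diverges.

(b) As $n\to\infty$, the distribution function of
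$$\sqrt{2\log\log n}\,\max_{3\le m\le n}\widehat Z_m-2\log\log n-\tfrac12\log\log\log n-\log\frac{\kappa}{\sqrt\pi}$$
converges to $\exp(-e^{-x})$.
\end{corollary}

Part (a) sharpens the relation $\limsup\widehat Z_n/\sqrt{2\log\log n}=1$ from \cite{WYZ1}. For instance, $(2\log\log n+c\log\log\log n)^{1/2}$ is exceeded infinitely often exactly when $c\le3$.

\subsection{Gaussian limits for varying $\theta$}
Poisson limits were found in \cite{AKM} for $\theta\sim\lambda/n$ and for $q\sim\lambda n^{-1}\log n$. The next theorem covers everything in between. Here $B$ is a standard Brownian motion and convergence takes place in $D[0,1]$.

\begin{theorem}\label{thm:vary}
Let $\theta=\theta(n)\in(0,1)$. Then $\log L_n$, suitably centered and normalized, has a standard normal limit if and only if
\begin{equation}\label{eq:range}
n\theta\to\infty\quad\text{and}\quad\frac{n(1-\theta)}{\log n}\to\infty.
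\end{equation}
Under \eqref{eq:range}, the following functional limit theorems hold.

(a) If $\theta\to0$, then $(Z(nt)/s_n)_{t}\Longrightarrow(B(t))_t$, where
$$s_n^2:=\frac{n\theta}2\Big(\log^2n-\log^2(n\theta)+\Big(\log^+\frac1{n\theta^2}\Big)^2\Big).$$

(b) If $\theta\to\theta_0\in(0,1)$, then \eqref{eq:AKM} holds with the process $G$ of parameter $\theta_0$.

(c) If $\theta\to1$, then $(Z(nt)/\sqrt{qn\log n})_t\Longrightarrow(B(t)-B(t/2))_t$.
\end{theorem}

The closest precursor of (a) is \cite{BIM}, which proves convergence of finite-dimensional distributions for sets of prescribed size, with the size as the time parameter. The approximation by a sum of independent contributions of the selected integers appears there, as does a change in the variance at size $\sqrt n$.

\section{Preliminaries}

Below, $p$ is a prime, $m$ and $m'$ are prime powers, and $\pi(x)$ counts the primes up to $x$. Positive constants $c,C$ may change from line to line. They may depend on $\theta$, but can be chosen uniformly on compact subsets of $(0,1)$. We use the estimates of Chebyshev and Mertens,
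$$\pi(x)\le\frac{Cx}{\log x},\qquad\psi(x):=\sum_{m\le x}\Lambda(m)\le Cx,\qquad\sum_{m\le x}\frac{\Lambda(m)}m=\log x+O(1).$$
The prime number theorem with the classical error term \cite[Thm.~6.9]{MV} and partial summation give
\begin{equation}\label{eq:V}
V(x):=\sum_{m\le x}\Lambda(m)^2=x\log x-x+O\big(xe^{-c\sqrt{\log x}}\big).
\end{equation}

A variable with law $(p_k)_{k\ge1}$ will be called geometric. An example is $\gamma_m:=\min\{k:\xi_{km}=1\}$. Since $m$ divides $L_{\lfloor x\rfloor}$ exactly when $m\gamma_m\le x$,
\begin{equation}\label{eq:mangoldt}
\log L_{\lfloor x\rfloor}=\sum_m\Lambda(m)\1_{\{\gamma_m\le x/m\}}.
\end{equation}
This is \cite[Lemma 2.1]{CRSZ}, written with geometric marks as in \cite{WYZ1}. Define
$$d_k(\gamma):=\1_{\{\gamma>k\}}-q\1_{\{\gamma>k-1\}},\qquad\phi_k(y):=q^{\lfloor y\rfloor-k}\1_{\{y\ge k\}}.$$
For geometric $\gamma$, the $d_k(\gamma)$ are martingale differences with variances $\sigma_k^2$. For integers $0\le K\le y$, telescoping gives
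\begin{equation}\label{eq:telescope}
\sum_{k>K}\phi_k(y)d_k(\gamma)=\1_{\{\gamma>y\}}-q^{\lfloor y\rfloor-K}\1_{\{\gamma>K\}}.
\end{equation}

The $\gamma_m$ are dependent. The following lemma makes them independent at a logarithmic cost, for all $n$ at once.

\begin{lemma}\label{lem:decouple}
On an extension of the probability space there are independent geometric variables $\gamma_m'$ such that
$$Z'(x):=-\sum_m\sum_{k\ge1}\Lambda(m)\phi_k(x/m)\,d_k(\gamma_m')$$
satisfies $\P\{|Z-Z'|_n>CT\}\le2nq^T$ for all integers $n,T\ge2$.
\end{lemma}

\begin{proof}
For $m=p^j$, put $\xi'_{k,m}:=\xi_{km}$ if $k<p$, and let the $\xi'_{k,m}$ with $k\ge p$ be new independent Bernoulli variables with mean $\theta$. If $k<p$, then $p$ is the largest prime factor of $km$ and $m$ is its exact power in $km$. So no $\xi_a$ is used twice, and the variables $\gamma'_m:=\min\{k:\xi'_{k,m}=1\}$ are independent and geometric. By \eqref{eq:mangoldt} and \eqref{eq:telescope} with $K=0$,
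$$Z(x)-Z'(x)=\sum_{m\le x}\Lambda(m)\big(\1_{\{\gamma_m\le x/m\}}-\1_{\{\gamma'_m\le x/m\}}\big).$$
Outside an event of probability at most $2nq^T$ we have $\gamma_m,\gamma_m'\le T$ for all $m\le n$. Then, for $x\le n$, the term $m=p^j$ vanishes unless $p\le x/p^j<T$. For each $p<T$ there are at most $\log T/\log p$ such $j$. Hence $|Z-Z'|_n\le\pi(T)\log T\le CT$.
\end{proof}

A \emph{Bernoulli sum} is a variable distributed as a finite sum of independent, possibly degenerate, Bernoulli variables. Hypergeometric variables are Bernoulli sums \cite{VM}. The \emph{quantile transform} of a standard normal variable $\varepsilon$ to a distribution function $F$ is $F^{-1}(\Phi(\varepsilon))$, where $\Phi$ is the standard normal distribution function. Two couplings with a common marginal will be realized on one probability space without further comment.

\section{Proof of Theorem \ref{thm:main}}

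We use the dyadic method of Koml\'os, Major and Tusn\'ady \cite{KMT}, with hypergeometric splittings as in the bivariate constructions of Tusn\'ady and of Castelle and Laurent-Bonvalot, see \cite{CL}. About $\log n$ values of $k$ matter in Lemma \ref{lem:decouple}. Applying the Kiefer process approximation of \cite{KMT} to each of them and adding the errors would lead to $O(\log^4n)$. The next proposition shows that each $k$ costs only one logarithm and that the errors for different $k$ exhibit square-root cancellation.

For a finitely supported real array $b=(b_{k,i})_{k,i\ge1}$, let $\|b\|:=\sup_k\sum_i|b_{k,i}-b_{k,i+1}|$.

\begin{proposition}\label{prop:coupling}
Independent geometric variables $(\omega_i)_{i\ge1}$ can be coupled with independent standard normal variables $(\eta_{k,i})_{k,i\ge1}$ so that
$$\Delta(b):=\sum_{k,i}b_{k,i}\big(d_k(\omega_i)-\sigma_k\eta_{k,i}\big)\qquad\text{satisfies}\qquad\E\exp\Big(\frac{c\,\Delta(b)}{\sqrt K}\Big)\le N^C$$
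for all integers $K\ge1$, $N\ge2$ and all $b$ supported in $[K]\times[N]$ with $\|b\|\le1$.
\end{proposition}

Steps 1--4 treat indices $i$ in a block $[2^J]$, $J\ge1$. Step 5 finishes the proof of the proposition, and Step 6 derives the theorem.

\step{1} \emph{The construction.} The dyadic intervals arise from $[2^J]$ by repeated halving. If $I$ is dyadic and $|I|\ge2$, let $I',I''$ be its left and right halves and $h_I:=\1_{I'}-\1_{I''}$. Take independent standard normal variables $\varepsilon_{k,*}$ and $\varepsilon_{k,I}$. Order them first by $k$; for fixed $k$, start with $\varepsilon_{k,*}$ and continue by decreasing $|I|$. Let $\mathcal F_k$ be generated by those with first index at most $k$. By orthogonality of the Haar system, the equations
$$\sum_i\eta_{k,i}=2^{J/2}\varepsilon_{k,*},\qquad\sum_ih_I(i)\eta_{k,i}=|I|^{1/2}\varepsilon_{k,I}$$
define independent standard normal variables $\eta_{k,i}$.

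We define sets $[2^J]=S_0\supset S_1\supset\cdots$ through the counts $N_k(I)=|S_k\cap I|$. Given $S_{k-1}$, let $N_k([2^J])$ be the quantile transform of $\varepsilon_{k,*}$ to the binomial law with parameters $|S_{k-1}|$ and $q$. Once $N_k(I)$ is known, let $N_k(I')$ be the quantile transform of $\varepsilon_{k,I}$ to the hypergeometric law of the number of points that a uniform $N_k(I)$-subset of $S_{k-1}\cap I$ has in $I'$. Put $N_k(I''):=N_k(I)-N_k(I')$.

These are the successive conditional laws of the counts under independent thinning. Thus, given $\mathcal F_{k-1}$, the set $S_k$ keeps each point of $S_{k-1}$ independently with probability $q$. Consequently, the variables $\omega_i:=\min\{k:i\notin S_k\}$ are independent and geometric, and $d_k(\omega_i)=\1_{S_k}(i)-q\1_{S_{k-1}}(i)$.

\step{2} \emph{Decomposition of the error.} Our goal is
\begin{equation}\label{eq:block}
\E\exp\big(c\,\Delta(b)/\sqrt K\big)\le e^{CJ}
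\end{equation}
for $b$ supported in $[K]\times[2^J]$ with $\|b\|\le1$. The left-hand side is convex in $b$. It therefore suffices to treat the extreme points $b_{k,i}=e_k\1_{\{i\le n_k\}}$, where $e_k=\pm1$ and $n_k\in[2^J]$.

Fix $k\le K$ and suppress it in the following notation. Let $[2^J]=I_0\supset\cdots\supset I_J$ be the dyadic intervals containing $n_k$. The Haar expansion of $\1_{[n_k]}$ has the form
\begin{equation}\label{eq:haar}
\1_{[n_k]}=a_*+\sum_{j<J}a_jh_{I_j},\qquad0\le a_*\le1,\quad0\le a_j\le\tfrac12.
\end{equation}
Put $u_j:=N_{k-1}(I_j)$, $v_j:=N_k(I_j)$ and $\mu_j:=q^{k-1}|I_j|$. With the convention $0/0=0$, define for $j<J$
$$D_j:=v_j-qu_j,\qquad\rho_j:=\frac{N_{k-1}(I_j')-N_{k-1}(I_j'')}{u_j},\qquad H_j:=2N_k(I_j')-(1+\rho_j)v_j.$$
Then $\sum_id_k(\omega_i)=D_0$ and $\sum_ih_{I_j}(i)d_k(\omega_i)=H_j+\rho_jD_j$. Since $\sigma_k^2|I_j|=\theta q\mu_j$, we obtain $\Delta(b)=\Delta_1+\Delta_2$, where
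\begin{align*}
\Delta_1&:=\sum_{k\le K}e_k\Big(a_*\big(D_0-\sqrt{\theta q\mu_0}\,\varepsilon_{k,*}\big)+\sum_{j<J}a_j\big(H_j-\sqrt{\theta q\mu_j}\,\varepsilon_{k,I_j}\big)\Big),\\
\Delta_2&:=\sum_{k\le K}e_k\sum_{j<J}a_j\rho_jD_j.
\end{align*}
Both sums will be controlled by $Q:=\sum_{k\le K}Q_k$, where
$$Q_k:=J+\sum_{j=0}^J\big(Y_j^2+\widetilde Y_j^2\big),\qquad Y_j:=\sqrt{u_j}-\sqrt{\mu_j},\qquad\widetilde Y_j:=\sqrt{v_j}-\sqrt{q\mu_j}.$$
Note that $|\rho_j|u_j=|2u_{j+1}-u_j|$ and $u_{j+1},v_j\le u_j$. Factoring differences of squares gives
\begin{equation}\label{eq:xD}
x_j:=|\rho_j|\sqrt{u_j}\le4\big|Y_{j+1}-Y_j/\sqrt2\big|,\qquad\frac{|D_j|}{\sqrt{u_j}}\le2\big|\widetilde Y_j-\sqrt q\,Y_j\big|.
\end{equation}

\step{3} \emph{The sum $\Delta_1$.} Condition on all variables preceding $\varepsilon_{k,I_j}$. Then $H_j/2$ is a centered hypergeometric variable, and $H_j$ has variance
$$\tau_j^2=(1-\rho_j^2)\,\frac{v_j(u_j-v_j)}{u_j-1}$$
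if $u_j\ge2$, while $\tau_j=0$ otherwise. In both cases $|\tau_j^2-\theta qu_j|\le1+|\rho_j|u_j+|D_j|$. Dividing by $\sqrt{\theta qu_j}$ when $u_j\ge1$, we find
\begin{equation}\label{eq:tau}
\big|\tau_j-\sqrt{\theta q\mu_j}\big|\le C\big(1+x_j+|D_j|/\sqrt{u_j}+|Y_j|\big),
\end{equation}
which is also true for $u_j=0$. By Lemma \ref{lem:quantile} in the Appendix, the conditionally centered variable $H_j-\tau_j\varepsilon_{k,I_j}$ is bounded in modulus by $C(1+\varepsilon_{k,I_j}^2)$. For $|\lambda|\le c$, the Cauchy--Schwarz inequality therefore bounds the conditional expectation of $\exp(\lambda(H_j-\sqrt{\theta q\mu_j}\,\varepsilon_{k,I_j}))$ by
$$\exp\Big(C\lambda^2\big(1+(\tau_j-\sqrt{\theta q\mu_j})^2\big)\Big).$$
For $D_0-\sqrt{\theta q\mu_0}\,\varepsilon_{k,*}$, the same argument gives $\exp(C\lambda^2(1+Y_0^2))$. Successive conditioning, together with \eqref{eq:xD} and \eqref{eq:tau}, yields
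\begin{equation}\label{eq:super}
\E\exp\big(\lambda\Delta_1-C\lambda^2Q\big)\le1,\qquad|\lambda|\le c.
\end{equation}

\step{4} \emph{The sum $\Delta_2$.} For fixed $k$, the function $f:=\sum_{j<J}a_j\rho_j\1_{I_j}$ is $\mathcal F_{k-1}$-measurable, and
\begin{equation}\label{eq:linear}
\sum_{j<J}a_j\rho_jD_j=\sum_{i\in S_{k-1}}f(i)\big(\1_{S_k}(i)-q\big).
\end{equation}
We claim that $\sum_{i\in S_{k-1}}f(i)^2\le CQ_k$. Put $R_j:=\sum_{l=j}^{J-1}a_l\rho_lu_l$ and $y_j:=|R_j|/\sqrt{u_j}$. Expanding the square gives
$$\sum_{i\in S_{k-1}}f(i)^2=\sum_{j<J}\big(2a_j\rho_jR_j-a_j^2\rho_j^2u_j\big)\le\sum_{j<J}x_jy_j.$$
Now $R_j$ is the sum of $\sum_{l\ge j}a_lh_{I_l}$ over $S_{k-1}\cap I_j$. By \eqref{eq:haar}, this function agrees on $I_j$ with $\1_{[n_k]}$ minus its average over $I_j$. Hence $|R_j|\le u_j$.

If $u_{j+1}>3u_j/4$, then $|\rho_j|>1/2$, and so $y_j\le\sqrt{u_j}\le2x_j$. Otherwise, the identity $R_j=a_j\rho_ju_j+R_{j+1}$ gives $y_j\le x_j+\sqrt{3/4}\,y_{j+1}$. In either case
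$$y_j\le2x_j+\sqrt{3/4}\,y_{j+1}.$$
As $y_J=0$, it follows that $\sum y_j^2\le C\sum x_j^2$. The Cauchy--Schwarz inequality and \eqref{eq:xD} now prove the claim.

By Hoeffding's lemma, the moment generating function of \eqref{eq:linear} given $\mathcal F_{k-1}$ is at most $\exp(\lambda^2\sum_{i\in S_{k-1}}f(i)^2/8)$. Conditioning successively on $\mathcal F_{K-1},\ldots,\mathcal F_0$ shows that \eqref{eq:super} also holds with $\Delta_2$ in place of $\Delta_1$.

\step{5} \emph{Proof of the proposition.} Apply Lemma \ref{lem:chain} in the Appendix to $S_{k-1}$ and to $S_k$. The Cauchy--Schwarz inequality gives $\E e^{cQ_k}\le e^{CJ}$, and thus $\E e^{cQ/K}\le e^{CJ}$ by convexity. By H\"older's inequality,
$$\E e^{\lambda\Delta(b)}\le\prod_{\nu=1}^2\Big(\E e^{3\lambda\Delta_\nu-9C\lambda^2Q}\Big)^{1/3}\cdot\Big(\E e^{18C\lambda^2Q}\Big)^{1/3}.$$
Taking $\lambda$ to be a small multiple of $K^{-1/2}$ proves \eqref{eq:block}.

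Now divide $\N$ into consecutive blocks of lengths $2^J$, $J=1,2,4,8,\ldots$, and perform the construction independently on each block. If $\|b\|\le1$, then the restriction of $b$ to a block, shifted to start at $i=1$, also has norm at most one. The values of $J$ for the blocks meeting $[N]$ add up to at most $4\log_2N$. Multiplying the bounds \eqref{eq:block} proves Proposition \ref{prop:coupling}.

\step{6} \emph{Proof of the theorem.} Let $\mathfrak p_i$ be the $i$th prime. For each $j\in\N$, take an independent copy of the coupling in Proposition \ref{prop:coupling}, and set $\gamma'_m:=\omega_i$ and $\zeta_{k,m}:=-\eta_{k,i}$ for $m=\mathfrak p_i^j$. Join this with the coupling of Lemma \ref{lem:decouple}. Then
$$\Gamma(x)-Z'(x)=\sum_m\sum_{k\ge1}\Lambda(m)\phi_k(x/m)\big(d_k(\gamma'_m)+\sigma_k\zeta_{k,m}\big).$$
Fix $n\ge3$, $u\ge\log n$ and $x\in[n]$. Let $K$ be the least positive integer with $q^Kn\le u\log n$, so that
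\begin{equation}\label{eq:K}
K\le C\log\Big(e+\frac n{u\log n}\Big).
\end{equation}
Split the last sum into the part $E_1$ with $k\le K$ and the part $E_2$ with $k>K$.

For $j\le\log_2n$ and $k\le K$, put
$$b^{(j)}_{k,i}:=\frac{j\log\mathfrak p_i}{2\log n}\,\phi_k(x/\mathfrak p_i^j).$$
As a function of $i$, this takes values in $[0,1/2]$, is nondecreasing while $\mathfrak p_i^j\le x/k$, and vanishes afterwards. So $\|b^{(j)}\|\le1$, and the proposition applies with $N=\lfloor n^{1/j}\rfloor$. Moreover, $E_1=2\log n\sum_jj^{-1}\Delta(b^{(j)})$, where the $j$th term is formed from the $j$th copy. Independence and Jensen's inequality give
$$\E\exp\Big(\pm\frac{cE_1}{2\sqrt K\log n}\Big)\le\prod_j\big(n^{C/j}\big)^{1/j}\le n^{2C}.$$
Consequently, $\P\{|E_1|>C\sqrt K\,u\log n\}\le e^{-5u}$.

By \eqref{eq:telescope}, the variables $\sum_{k>K}\phi_k(x/m)d_k(\gamma'_m)$ are bounded by one and have variance at most $q^K$. They are independent and centered, and their Gaussian counterparts have the same variances. Since $q^KV(n)\le Cu\log^2n$, Bernstein's inequality and the Gaussian tail bound yield $\P\{|E_2|>Cu\log n\}\le e^{-5u}$.

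Finally, Lemma \ref{lem:decouple} gives $\P\{|Z-Z'|_n>Cu\}\le e^{-5u}$. All three processes depend only on $\lfloor x\rfloor$, and $(2n+1)e^{-5u}\le e^{-u}$. A union bound and \eqref{eq:K} prove \eqref{eq:main}. The almost sure bound follows by taking $u=2\log n$ and using the Borel--Cantelli lemma. The bound in $L^r$ follows by integration over $u$.\qed

\section{Proof of Theorem \ref{thm:lower}}

As in the classical lower bounds based on the Erd\H{o}s--R\'enyi law \cite{ER}, we look at extreme increments over short windows. Downward increments of $Z$ are limited because $L_n$ is nondecreasing. We will find upward increments that are larger.

Let $n$ be large, and let $\mathcal A=\{a_0<a_1<\cdots\}$ be the set of integers $kp\in(n/2,n]$ with $k\le4$. Here $p>n/8$, so the representation is unique, and $|\mathcal A|\sim\frac{25}{24}\,n/\log n$. Put $\nu:=\lfloor\log n/(2\log(1/p_4))\rfloor$. The intervals $(a_{(i-1)\nu},a_{i\nu}]$ will be called windows. For a window $w$, write $f(w)$ for the increment of a function $f$ over $w$, and $\alpha_w\ge0$ for the increment of $x\mapsto\E\log L_x$.

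By \eqref{eq:mangoldt}, $\E\log L_n=\sum_kp_k\psi(n/k)\sim n\sum_kp_k/k$, and the last series is less than one. Hence $\sum_w\alpha_w\le n/2$, and at most $n/(0.98\,\nu\log n)$ windows violate
\begin{equation}\label{eq:good}
\alpha_w\le0.49\,\nu\log n.
\end{equation}
As $25/24>1/0.98$, at least $cn/\log^2n$ windows satisfy \eqref{eq:good}. Discard those of length at least $n/8$; there are at most four. In each remaining window, the $\nu$ elements of $\mathcal A$ belong to distinct primes $p$. A prime occurs in at most four windows. We can therefore select greedily $cn/\log^3n$ of the remaining windows so that no two share a prime.

For the selected windows, the events
$$F_w:=\{\gamma_p=k\text{ for all }kp\in\mathcal A\cap w\}$$
depend on disjoint sets of the $\xi_a$, and each has probability at least $p_4^\nu\ge n^{-1/2}$. So one of them occurs with probability $1-o(1)$. On $F_w$, by \eqref{eq:mangoldt} and \eqref{eq:good},
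$$Z(w)-\alpha_w\ge\nu\log(n/8)-2\alpha_w\ge0.01\,\nu\log n=:5\delta.$$

Define $\Psi(f):=\max_w(f(w)-\alpha_w)$. We have shown that $\Psi(Z)\ge5\delta$ with probability $1-o(1)$, whereas $\Psi(-Z)\le0$ always. Let $F:=\{\max_{x\in[n]}|Z(x)-\Gamma_n(x)|\le\delta\}$. Since $\Psi$ is $2$-Lipschitz for the maximum norm and $\Gamma_n$ is symmetric,
$$\P(F)-o(1)\le\P\{\Psi(\Gamma_n)\ge3\delta\}=\P\{\Psi(-\Gamma_n)\ge3\delta\}\le1-\P(F).$$
Thus $\P(F)\le1/2+o(1)$. As $\delta\ge c\log^2n$, the theorem follows.\qed

\section{Proof of Theorem \ref{thm:rate} and Corollary \ref{cor:test}}

\subsection{Proof of Theorem \ref{thm:rate}}
The operator $\T$ commutes with linear changes of time. By Minkowski's inequality,
\begin{equation}\label{eq:T}
\big\|\,|\T f|_x\big\|_r\le C\sup_k\big\|\,|f_k|_x\big\|_r.
\end{equation}
Extend the coupling of Theorem \ref{thm:main} by independent Brownian motions $\beta_k$ such that $M_k=\beta_k\circ V$. Let $v(y):=\int_0^y|\log z|\,{\rm d}z$. Then
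$$B_k(y):=\int_0^y|\log z|^{-1/2}\,{\rm d}\beta_k(v(z)),\qquad k\in\N,$$
are independent standard Brownian motions, and
\begin{equation}\label{eq:timechange}
\frac{\beta_k(v(nt))}{\sqrt{n\log n}}=\int_0^t\Big|1+\frac{\log y}{\log n}\Big|^{1/2}{\rm d}B_k^{(n)}(y).
\end{equation}
By \eqref{eq:V}, $|V-v|_n\le Cne^{-c\sqrt{\log n}}$. The modulus of continuity of Brownian motion on $[0,T]$ at distance $h$ has $L^r$-norm at most $C_r\sqrt{h\log(2+T/h)}$. Therefore
$$\big\|\,|M_k-\beta_k\circ v|_n\big\|_r\le C_r\sqrt{n\log n}\;e^{-c\sqrt{\log n}}.$$
For all real $w$ we have $\big||1+w|^{1/2}-\sum_{j<\ell}\binom{1/2}jw^j\big|\le C_\ell|w|^\ell$. Use this in \eqref{eq:timechange} with $w=\log y/\log n$. Since $\int_0^1\log^{2\ell}y\,{\rm d}y<\infty$, Doob's inequality shows that the supremum of the remainder over $t\le1$ is $O(\log^{-\ell}n)$ in $L^r$, uniformly in $k$. Now \eqref{eq:expansion} follows from \eqref{eq:Gamma}, \eqref{eq:T} and Theorem \ref{thm:main}.

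The case $\ell=1$ gives the upper bound for $\mathcal W_r$. For the lower bound, note that
$$g_1:=\E\big[G_0^{(n)}(1)G_1^{(n)}(1)\big]=\sum_{k\ge1}\sigma_k^2\int_0^1\phi_k(1/y)^2\log y\,{\rm d}y<0.$$
The case $\ell=2$ yields $\E|X_n(1)|=\sqrt{2/\pi}\,(g+g_1/\log n)^{1/2}+O(\log^{-2}n)$. Hence
$$\mathcal W_r(X_n,G)\ge\big|\E|X_n(1)|-\E|G(1)|\big|\ge\frac c{\log n}$$
for large $n$.\qed

\subsection{Proof of Corollary \ref{cor:test}}
By Brownian scaling, $U(s):=G(e^s)/\sqrt{ge^s}$ is a continuous stationary Gaussian process with unit variance. The covariance formula in \cite[Thm.~1.1]{AKM} gives, for $s\ge0$,
$$R(s):=\E[U(0)U(s)]=\frac{e^{-s/2}}g\sum_{k<l}p_kp_l\Big(\frac1k-\frac{e^s}l\Big)^+.$$
Thus $0\le R(s)\le e^{-s/2}$. Dominated convergence and $R(0)=1$ show that
$$-R'(0+)=\frac12+\frac1g\sum_{k<l}\frac{p_kp_l}l=\frac1{2g}\sum_{k<l}p_kp_l\Big(\frac1k+\frac1l\Big)=\kappa.$$
Two known results apply to a stationary Gaussian process whose correlation is $1-\kappa|s|+o(|s|)$ at zero and decays at least polynomially at infinity.
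\begin{itemize}
\item[(i)] For positive increasing $f$, the probability that $U(s)>f(s)$ for arbitrarily large $s$ is $0$ or $1$ according as $I(f):=\int^\infty f(s)e^{-f(s)^2/2}\,{\rm d}s$ is finite or infinite \cite{QW}.
\item[(ii)] As $T\to\infty$, the distribution function of
$$\sqrt{2\log T}\max_{[0,T]}U-2\log T-\tfrac12\log\log T-\log(\kappa/\sqrt\pi)$$
tends to $\exp(-e^{-x})$. This is Pickands' theorem, see \cite[Thm.~12.3.5]{LLR}.
\end{itemize}

By \eqref{eq:expansion} with $\ell=1$, we have $\|\,|Z/\sqrt{\log n}-G|_n\|_4\le C\sqrt n/\log n$ and $\|\,|Z|_n\|_4\le C\sqrt{n\log n}$. For $x\in[n/2,n]$, moreover, $\log^{-1/2}x-\log^{-1/2}n=O(\log^{-3/2}n)$. Hence
$$\bigg\|\sup_{n/2\le x\le n}\Big|\frac{Z(x)}{\sqrt{gx\log x}}-U(\log x)\Big|\bigg\|_4\le\frac C{\log n}.$$
Apply Markov's inequality and the Borel--Cantelli lemma along $n=2^i$. Since $|Z(x)|\le Cx$, replacing $x$ with $\lfloor x\rfloor$ in the normalization costs only $O(x^{-1/2})$. We obtain
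\begin{equation}\label{eq:as}
\widehat Z_{\lfloor e^s\rfloor}=U(s)+O(s^{-1/2})\quad\text{a.s. as }s\to\infty.
\end{equation}

(a) With $f(s):=z_{\lfloor e^s\rfloor}$, the series converges if and only if $I(f)<\infty$. Suppose first that $z_n\le z_n^0:=2\sqrt{\log\log n}$ for large $n$. The functions $f_\pm:=f\pm1/f-1/s$ are eventually positive and increasing, and $\pm\sqrt s\,(f_\pm-f)\to\infty$. Each of $I(f_\pm)$ is finite exactly when $I(f)$ is. The assertion follows from \eqref{eq:as} and (i), applied to $f_-$ in the convergent case and to $f_+$ in the divergent case.

In particular, $\widehat Z_n\le z_n^0$ eventually a.s. For general $z_n$, passing to $z_n\wedge z_n^0$ thus changes neither the probability in question nor the convergence of the series.

(b) Let $T=\log n$. By (ii) and \eqref{eq:as}, the maxima of both $U(s)$ and $\widehat Z_{\lfloor e^s\rfloor}$ over the initial range $s\le\sqrt T$ are asymptotic to $\sqrt{\log T}$ in probability. This range can therefore be ignored. On $[\sqrt T,T]$, the error in \eqref{eq:as} is $O(T^{-1/4})=o(1/\sqrt{\log T})$, so (ii) gives the result.\qed

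\section{Proof of Theorem \ref{thm:vary}}

In Steps 1--3, constants do not depend on $\theta$. We write $(m,m')$ and $[m,m']$ for the greatest common divisor and the least common multiple. Note that prime powers $m\le m'$ are either coprime or satisfy $m\mid m'$.

\step{1} \emph{A maximal inequality and part (c).} For finite $E\subset\N$, let $\chi_E:=\prod_{a\in E}(1-\xi_a)$. Then
\begin{equation}\label{eq:cov}
\Cov(\chi_E,\chi_{E'})=q^{|E\cup E'|}\big(1-q^{|E\cap E'|}\big)\le\theta\,|E\cap E'|\,q^{|E'|}.
\end{equation}
Put $P_k(y):=\sum_{m\le y}\Lambda(m)(\1_{\{\gamma_m>k\}}-q^k)$. The summands are decreasing functions of $(\xi_a)$ and hence associated. For partial sums $S_j$ of centered, square-integrable, associated variables, one has $\E\max_{j\le N}S_j^2\le2\Var S_N$ by \cite[Thm.~2]{NW}.

For $m\le m'\le n$, the sets $\{m,\ldots,km\}$ and $\{m',\ldots,km'\}$ of the first $k$ multiples share at most $k(m,m')/m'$ elements. Also,
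$$\sum_{m\le m'}\Lambda(m)\frac{(m,m')}{m'}\le\sum_{m\le m'}\Lambda(m)\frac{(m,m')}{m}\le C\log n.$$
So \eqref{eq:cov} gives
\begin{equation}\label{eq:max}
\E|P_k|_{n/k}^2\le C\theta kq^k\,\psi(n/k)\log n\le C\theta q^kn\log n.
\end{equation}

By \eqref{eq:mangoldt}, $Z(x)=-\sum_{k\ge1}(P_k(x/k)-P_k(x/(k+1)))$. If $q\to0$, then by \eqref{eq:max} the supremum over $x\le n$ of the part with $k\ge2$ is $O(q\sqrt{n\log n})$ in $L^2$, which is negligible. The process $-P_1(nt)=\sum_{m\le nt}\Lambda(m)(\xi_m-\theta)$ has variance asymptotic to $tqn\log n$. Its summands are independent and bounded by $\log n$, which is $o(\sqrt{qn\log n})$ by \eqref{eq:range}. The Donsker--Prokhorov theorem proves (c).

\step{2} \emph{Linearization.} Let $W_a:=\sum_{km=a}\Lambda(m)\1_{\{\gamma_m\ge k\}}$, which depends only on $\xi_1,\ldots,\xi_{a-1}$, and let $w_a:=\E W_a$. Then $\log L_n=\sum_{a\le n}\xi_aW_a$, and so
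\begin{equation}\label{eq:doob}
Z(x)=\sum_{a\le x}(\xi_a-\theta)w_a+\sum_{a\le x}(\xi_a-\theta)(W_a-w_a)+\theta\sum_{k\ge1}P_k\Big(\frac x{k+1}\Big).
\end{equation}
We claim that the suprema over $x\le n$ of the last two terms are $O(\sqrt{n\theta\log n})$ in $L^2$. For the third term this follows from \eqref{eq:max} and $\theta\sum_kq^{k/2}\le2$.

The second term is a martingale. If $m\le m'$ both divide $a=km'$, then they have at most $k(m,m')/m$ common multiples below $a$. By \eqref{eq:cov},
$$\sum_{a\le n}\Var W_a\le2\sum_{k\ge1}\theta kq^{k-1}\sum_{m'\le n/k}\Lambda(m')\sum_{m\le m'}\Lambda(m)\frac{(m,m')}m\le Cn\log n.$$
Doob's inequality now proves the claim.

\step{3} \emph{Part (a).} Fix $t\in(0,1]$, and put $x:=nt$ and $M:=n\theta$. Since $w_a=\sum_{m\mid a}\Lambda(m)q^{a/m-1}$,
$$q^2\sum_{a\le x}w_a^2=\sum_{m,m'\le x}\Lambda(m)\Lambda(m')\sum_{a\le x,\ [m,m']\mid a}q^{a/m+a/m'}.$$
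Let $m\le m'$ and $d=[m,m']$. If $m\le M$, the inner sum is at most $\sum_{j\ge1}e^{-\theta jd/m}\le(n/d)(m/M)$. If $m>M$, it differs from $\lfloor x/d\rfloor$ by at most $2(n/d)(M/m)$. Furthermore,
$$\sum_{m':\,m\le m'\le n}\frac{\Lambda(m')}{[m,m']}\le\frac{C\log n}m,\qquad\sum_m\frac{\Lambda(m)}m\min\Big(\frac mM,\frac Mm\Big)\le C.$$
It follows that
$$q^2\sum_{a\le x}w_a^2=\sum_{m,m'>M}\Lambda(m)\Lambda(m')\Big\lfloor\frac x{[m,m']}\Big\rfloor+O(n\log n).$$
Pairs of distinct powers of one prime contribute $O(n)$. In the other terms with $[m,m']\le x$, removing the integer parts costs $O(n\log n)$. By Mertens' estimate and partial summation, the diagonal then contributes $\frac x2(\log^2x-\log^2M)$ and the coprime pairs contribute $\frac x2(\log^+(x/M^2))^2$, both up to $O(n\log n)$.

Since $s_n^2\ge\frac12n\theta\log n\log(1/\theta)$, we have $n\theta\log n=o(s_n^2)$. Hence the last two terms of \eqref{eq:doob} are negligible, and the first has variance $\theta q\sum_{a\le nt}w_a^2\sim ts_n^2$. Its summands are independent and bounded by $\log n$. This bound is $o(s_n)$, because $M\log(n/M)/\log n\to\infty$, as one sees by treating $M\le\sqrt n$ and $M>\sqrt n$ separately. The Donsker--Prokhorov theorem proves (a).

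\step{4} \emph{Part (b) and the criterion.} The bound \eqref{eq:expansion} is uniform for $\theta$ in compact subsets of $(0,1)$, and the coefficients of $\T$ depend continuously on $\theta$ in the $\ell^1$-norm. This proves (b).

All three parts remain valid along subsequences. The approximations hold in $L^2$, so the variances converge as well. Under \eqref{eq:range}, a subsequence argument thus shows that $Z(n)/\sqrt{\Var Z(n)}$ is asymptotically standard normal.

Conversely, if $n\theta$ is bounded along a subsequence, then $\P\{L_n=1\}\ge q^n$ is bounded away from zero there. If $nq/\log n$ is bounded along a subsequence, the same holds for $\P\{L_n=\LCM([n])\}$. Indeed, this probability is at least $\theta^{Cn/\log n}$, because it suffices to keep all prime powers. In either case, an atom of non-vanishing mass excludes a normal limit.\qed

\section{Appendix}

For a Bernoulli sum $X$, Bernstein's inequality gives
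\begin{equation}\label{eq:bernstein}
\P\{|X-\E X|\ge y\}\le2\exp\Big(-\frac{y^2}{2\Var X+y}\Big),\qquad y>0.
\end{equation}
The first lemma is a version of the quantile inequality of \cite{KMT}. We include a proof because we need it without any restriction on the variance.

\begin{lemma}\label{lem:quantile}
Let $X$ be the quantile transform of a standard normal variable $\varepsilon$ to the law of a Bernoulli sum with variance $\tau^2$. Then $|X-\E X-\tau\varepsilon|\le C(1+\varepsilon^2)$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Put $W:=X-\E X$ and $\bar\Phi:=1-\Phi$. We show that $|w-\tau z|\le C(1+|z|)^2$ whenever $\P\{W<w\}\le\Phi(z)\le\P\{W\le w\}$. As $-W$ is also a centered Bernoulli sum, we may assume $z\ge0$.

Feller's form of Cram\'er's theorem for bounded independent summands \cite{Feller} provides absolute constants $c_1,C_1$ such that
$$\Big|\log\frac{\P\{W>\tau x\}}{\bar\Phi(x)}\Big|\le\frac{C_1(1+x)^3}\tau\qquad\text{if }x>0\text{ and }1+x\le c_1\tau.$$
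Let $A:=12C_1$ and $c_2:=\min(c_1,1/A)/2$.

Suppose that $1+z\le c_2\tau$, and put $\delta:=A(1+z)^2/\tau\le(1+z)/2$. Since $-(\log\bar\Phi)'(x)\ge(1+x)/3$ for $x\ge0$, we get $\P\{W>\tau(z+\delta)\}<\bar\Phi(z)$, and hence $w\le\tau(z+\delta)$. If $z>\delta$, we get in the same way $\P\{W>\tau(z-\delta)\}>\bar\Phi(z)$, and hence $w\ge\tau(z-\delta)$. If $z\le\delta$, we use the first inequality for $-W$ at the point $0$. It gives $\P\{W<-A\}<1/2$, so $w\ge-A\ge\tau(z-\delta)-A$.

Suppose now that $1+z>c_2\tau$. We have $\P\{|W|\ge|w|\}\ge\bar\Phi(z)\ge e^{-2(1+z)^2}$. So \eqref{eq:bernstein} yields $|w|\le C(1+z)^2$, and $\tau z$ obeys the same bound.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $S$ contain each point of $[2^J]$ independently with probability $\varrho\in(0,1]$, and let $I_0\supset\cdots\supset I_J$ be fixed dyadic intervals with $|I_j|=2^{J-j}$. Then $Y_j:=\sqrt{|S\cap I_j|}-\sqrt{\varrho|I_j|}$ satisfies
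$$\E\exp\Big(\frac1{72}\sum_{j=0}^JY_j^2\Big)\le3^{J+1}.$$
\end{lemma}

\begin{proof}
Let $X$ be a Bernoulli sum with mean $\mu$, and let $t>0$. If $|\sqrt X-\sqrt\mu|\ge t$, then $|X-\mu|\ge t\max(\sqrt\mu,t)$. By \eqref{eq:bernstein} and $\Var X\le\mu$, this has probability at most $2e^{-t^2/3}$. Therefore
$$\E\exp\big((\sqrt X-\sqrt\mu)^2/6\big)\le3.$$
Put $u_j:=|S\cap I_j|$, $\delta_0:=Y_0$ and $\delta_j:=Y_j-Y_{j-1}/\sqrt2=\sqrt{u_j}-\sqrt{u_{j-1}/2}$ for $j\ge1$. The variable $u_0$ is binomial. Given $u_0,\ldots,u_{j-1}$, the variable $u_j$ is hypergeometric with mean $u_{j-1}/2$. Successive conditioning gives $\E\exp(\sum_j\delta_j^2/6)\le3^{J+1}$. Finally, $Y_j=\sum_{i\le j}2^{-(j-i)/2}\delta_i$, so Young's inequality yields
$$\sum_jY_j^2\le(1-2^{-1/2})^{-2}\sum_j\delta_j^2\le12\sum_j\delta_j^2,$$
which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} G.~Alsmeyer, Z.~Kabluchko and A.~Marynych, \emph{Limit theorems for the least common multiple of a random set of integers}, Trans. Amer. Math. Soc. \textbf{372} (2019), 4585--4603.

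\bibitem{BIM} D.~Buraczewski, A.~Iksanov and A.~Marynych, \emph{A Brownian weak limit for the least common multiple of a random $m$-tuple of integers}, arXiv:2004.05643.

\bibitem{CL} N.~Castelle and F.~Laurent-Bonvalot, \emph{Strong approximations of bivariate uniform empirical processes}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{34} (1998), 425--480.

\bibitem{CRSZ} J.~Cilleruelo, J.~Ru\'e, P.~\v{S}arka and A.~Zumalac\'arregui, \emph{The least common multiple of random sets of positive integers}, J. Number Theory \textbf{144} (2014), 92--104.

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi, \emph{On a new law of large numbers}, J. Analyse Math. \textbf{23} (1970), 103--111.

\bibitem{Feller} W.~Feller, \emph{Generalization of a probability limit theorem of Cram\'er}, Trans. Amer. Math. Soc. \textbf{54} (1943), 361--372.

\bibitem{KMT} J.~Koml\'os, P.~Major and G.~Tusn\'ady, \emph{An approximation of partial sums of independent RV's, and the sample DF.~I}, Z. Wahrsch. Verw. Gebiete \textbf{32} (1975), 111--131.

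\bibitem{LLR} M.~R.~Leadbetter, G.~Lindgren and H.~Rootz\'en, \emph{Extremes and related properties of random sequences and processes}, Springer, 1983.

\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.

\bibitem{NW} C.~M.~Newman and A.~L.~Wright, \emph{An invariance principle for certain dependent sequences}, Ann. Probab. \textbf{9} (1981), 671--675.

\bibitem{QW} C.~Qualls and H.~Watanabe, \emph{An asymptotic 0-1 behavior of Gaussian processes}, Ann. Math. Statist. \textbf{42} (1971), 2029--2035.

\bibitem{VM} V.~A.~Vatutin and V.~G.~Mikhailov, \emph{Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles}, Theory Probab. Appl. \textbf{27} (1982), 734--743.

\bibitem{WYZ1} S.~Wang, G.~Yang and W.~Zhou, \emph{Functional limit theorems for random least common multiples}, arXiv:2607.08129.

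\bibitem{WYZ2} S.~Wang, G.~Yang and W.~Zhou, \emph{Phase transitions for random least common multiples with memory}, arXiv:2611.11301.

\end{thebibliography}

\end{document}
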